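# Information Design for Searchers: Finite Certificates and High-Precision Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller advertises a search good to a consumer who has a private outside option and can inspect the good at a cost. Du, Fu, Qin and Wang (2026) gave an additive FPTAS for the seller's problem, which runs in time $\mathrm{poly}(L,1/\epsilon)$ when his interim utility is $L$-Lipschitz. We remove the Lipschitz assumption and make the guarantee multiplicative. For piecewise-polynomial distributions, atoms included, our running time is polynomial in the input length and $\log(1/\epsilon)$. For arbitrary distributions given by oracles, we use $O(\epsilon^{-1}\log(2/\mathsf{OPT}))$ queries to the outside-option distribution, and we prove a matching lower bound. Both algorithms rest on an exact reduction: if the interim utility has $k$ convex or concave pieces, the optimal payoff is the minimum of a convex function of $k$ variables. The reduction also gives a necessary and sufficient optimality test, with which we extend the known two-seller equilibrium for convex priors to any number of sellers.

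## 1 Introduction

An advertisement for a search good does not have the last word. A consumer who is attracted by it inspects the product, learns its value, and may still buy elsewhere. The seller must therefore consider both whether she will search and what she will find.

Anderson and Renault (2006) studied this problem for a consumer with a known outside option. Lyu (2023) made the outside option private and solved the problem under unimodality conditions, through a relaxation that is not exact in general. Du et al. (2026) worked with the exact problem, an infinite-dimensional linear program over values and search indices. Their main algorithmic result (their Theorem 3) finds a scheme with payoff at least $\mathsf{OPT}-\epsilon$ in time $\mathrm{poly}(L,1/\epsilon)$, provided that the interim utility is $L$-Lipschitz.

This guarantee has three limitations. The Lipschitz condition excludes atoms of the outside option in the relevant range, such as the atom at zero in their own two-seller equilibrium. An additive error says little when sales are rare. Finally, the running time is exponential in the number of correct digits.

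**Our Contributions.** Our main result, Theorem 3, addresses all three. Below, $F$ is the value prior, $H$ is the outside-option distribution, and $S$ is the input length.

| Result | Instances | Payoff | Time |
|---|---|---|---|
| Du et al. | $L$-Lipschitz utility | $\mathsf{OPT}-\epsilon$ | $\mathrm{poly}(L,1/\epsilon)$ |
| Theorem 3(i) | piecewise-polynomial $F,H$ | $(1-\epsilon)\mathsf{OPT}$ | $\mathrm{poly}(S,\log(1/\epsilon))$ |
| Theorem 3(ii) | any $F,H$, by oracles | $\mathsf{OPT}-\epsilon$ | $\mathrm{poly}(1/\epsilon)$ |
| Theorem 3(ii) | any $F,H$, by oracles | $(1-\epsilon)\mathsf{OPT}$ | $\mathrm{poly}(1/\epsilon,\log(2/\mathsf{OPT}))$ |
| Theorem 3(iii) | finite $F$, piecewise-linear $H$ | $\mathsf{OPT}$ | strongly polynomial |

The oracle algorithms make an optimal number of queries to $H$, up to a constant factor (Theorem 4). In particular, the dependence on $\log(1/\epsilon)$ in (i) is impossible with oracle access alone, even when $L=2$.

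The main tool is a lossless reduction in dimension (Theorem 1). The original program has a constraint for every index. We show that one constraint for each convex or concave piece of the utility suffices, so our algorithms need no grid on the values.

The reduction also strengthens the other two main results of Du et al. Their verification theorem is a sufficient condition that assumes a differentiable Lipschitz utility and an atomless prior. We show that optimality always has a dual certificate (Corollary 1). Their equilibrium for convex priors and high search costs has two sellers. We construct one for every $N\ge2$ (Theorem 2).

### 1.1 Related Literature

We draw on two lines of work.

**Sequential search and Pandora Box.** The consumer follows the index rule of Weitzman (1979). Her final choice is described by the amortized values of Kleinberg et al. (2016). Ding et al. (2023) study senders who control what an inspection reveals. In our model the signal comes first, and inspection reveals everything.

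**Information design for search goods.** The model is an instance of Bayesian persuasion (Kamenica and Gentzkow, 2011). When only posterior means matter, it is well understood that concave payoffs favor pooling and convex payoffs favor disclosure (Kolotilin, 2018; Dworczak and Martini, 2019). In that setting, Candogan and Strack (2023) obtain a finite-dimensional convex program for finitely many actions. For search goods the payoff depends on more than the mean, and Lemmas 2 and 3 supply the needed versions of the pooling and disclosure principles. Kolotilin et al. (2023) develop duality for nonlinear persuasion under smoothness assumptions.

The closest work is Du et al. (2026). We use their formulation, the form of their dual, and their idea of a grid on utility levels. Our equilibrium generalizes their hinge shape, with the linear winning probabilities familiar from Hwang et al. (2019). We implement it with a martingale coupling of Beiglböck and Juillet (2016). Recovering a primal solution from an ellipsoid run on the dual is a classical technique (Karmarkar and Karp, 1982; Grötschel et al., 1988).

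**Roadmap.** Section 2 sets up the model. Section 3 gives the reduction and its application to equilibrium. Section 4 gives the algorithms and the lower bound. Complete proofs are in the appendices.

## 2 Preliminaries

### 2.1 The Setup

A sender (he) offers an item of value $v\sim F$ to a receiver (she) with an independent private outside option $o\sim H$. Both distributions are on $[0,1]$ and are otherwise arbitrary. The sender commits to a signaling scheme. After seeing the signal, the receiver either takes $o$, or pays $c\in(0,1)$ to learn $v$ and takes the better option. The sender maximizes the probability of a sale. Ties favor him, as in the reduced game of Du et al.

### 2.2 The Receiver's Optimal Search

Let
$$q(v,t)\triangleq(v-t)_+-c=v-c-\min\{v,t\}.$$
The *index* of a nonzero finite measure $\nu$ on values is the unique $\theta$ with $\int q(v,\theta)\,d\nu=0$. The function $t\mapsto\int q(v,t)\,d\nu$ is positive for $t<\theta$ and negative for $t>\theta$. If her posterior has index $\theta$, the receiver buys exactly when the *amortized value* $\kappa=\min\{v,\theta\}$ is at least $o$. A fully revealed value has $\kappa=v-c$.

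### 2.3 The Sender's Persuasion Problem

The interim utility is $u(\kappa)\triangleq\Pr[o\le\kappa]$. We use only that $u$ takes values in $[0,1]$, is nondecreasing and right-continuous, and vanishes on $(-\infty,0)$.

Let $\mathcal G(F,c)$ be the set of laws of $(v,\theta)$ with $v\sim F$ and $\mathbb E[q(v,\theta)\mid\theta]=0$. These are exactly the laws induced by signaling schemes. The sender's problem is
$$\mathsf{OPT}\triangleq\sup_{G\in\mathcal G(F,c)}U(G),\qquad U(G)\triangleq\mathbb E_G\big[u(\min\{v,\theta\})\big].$$

For a measure $\nu$ with index $\theta$, let $W(\nu)\triangleq\int u(\min\{v,\theta\})\,d\nu$, and let $W(0)\triangleq0$. Write
$$\bar v\triangleq\max\operatorname{supp}F,\qquad\bar\theta\triangleq\bar v-c,\qquad\sigma(t)\triangleq\int(v-c-t)_+\,dF.$$
Thus $\sigma(t)>0$ exactly when $t<\bar\theta$. Full revelation earns $U_0\triangleq\int u(v-c)\,dF$.

**Lemma 1 (Basic facts).** *Let $\nu$ be a measure on $[0,\bar v]$ with index $\theta$.*

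*(a) For every $t$, $\int(\min\{v,\theta\}-t)_+\,d\nu=\big(\int q(v,t)\,d\nu\big)_+$.*

*(b) If $\theta<0$ or $\theta\ge\bar\theta$, then $W(\nu)\le\int u(v-c)\,d\nu$.*

*(c) If $U_0=0$, then $\mathsf{OPT}=0$.*

By (b), full revelation is optimal when $\bar\theta\le0$. We assume $\bar\theta>0$ from now on.

## 3 Optimal Strategy Verification

Section 3.1 states the reduction, Section 3.2 presents the two operations behind it, and Section 3.3 applies it to competing senders.

### 3.1 Duality and Finite Certificates

**Definition 1 (Curvature partition).** A *curvature partition* consists of points $0=a_0<\dots<a_k\le1-c$ with $a_{k-1}<\bar\theta\le a_k$, such that $u$ is convex or concave on each *piece* $I_j=[a_{j-1},a_j)$. An affine piece may be declared to be of either type.

The utility may jump at each $a_j$. A division of $[0,1-c)$ into convex and concave pieces becomes a curvature partition once the pieces with $\sigma(a_{j-1})=0$ are dropped. For each piece, define
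$$\sigma_j\triangleq\sigma(a_{j-1})>0,\qquad u_j\triangleq\min\{u,\,u(a_j^-)\},\qquad p_j(v,t)\triangleq u_j(\min\{v,t\}),$$
and the set of *targets*
$$J_j\triangleq\begin{cases}[a_{j-1},a_j]&\text{if }I_j\text{ is concave},\\ \{a_{j-1}\}&\text{if }I_j\text{ is convex}.\end{cases}$$
The function $u_j$ equals $u$ below $a_j$, and it is continuous and concave on $J_j$. For $m\in\mathbb R_+^k$, let
$$\lambda_m(v)\triangleq\max\Big\{u(v-c),\ \max_{j}\max_{t\in J_j}\big[p_j(v,t)+m_jq(v,t)\big]\Big\},\qquad\Phi(m)\triangleq\int\lambda_m\,dF.$$
The function $\Phi$ is convex, and each $\lambda_m$ is nonnegative and nondecreasing.

**Theorem 1 (Finite certificates).** *Let $F$ be any prior, and let $u$ have a curvature partition with $k$ pieces. Then*
$$\mathsf{OPT}=\min_{m\in\mathbb R_+^k}\Phi(m),$$
*and every minimizer has $m_j\le1/\sigma_j$. Hence a feasible $G$ is optimal if and only if $U(G)=\Phi(m)$ for some $m\ge0$. Moreover, some optimal scheme either reveals $v$ or sends one of $k$ other messages.*

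A limit argument covers utilities that have no finite partition. Call a nondecreasing $\lambda:[0,\bar v]\to[0,\infty]$ *dual feasible* if $\lambda(v)\ge u(v-c)$ for all $v$, and each $\theta\in[0,\bar\theta)$ has a multiplier $m(\theta)\ge0$ with
$$\lambda(v)\ge u(\min\{v,\theta\})+m(\theta)q(v,\theta)\qquad\text{for all }v\in[0,\bar v].$$

**Corollary 1 (Verification without regularity).** *For all $F$ and $H$, a feasible $G$ is optimal if and only if $U(G)=\int\lambda\,dF$ for some dual feasible $\lambda$.*

### 3.2 Splitting and Merging Signals

The first operation shows that a pooled signal never needs an index in the interior of a convex piece.

**Lemma 2 (Splitting).** *Let $u$ be convex on $[a,b)$, and let $\nu$ have index in $(a,b)$. Then $\nu=\nu_a+\nu_b+\nu_0$, where $\nu_a$ is zero or has index $a$, $\nu_b$ is zero or has index $b$, and*
$$W(\nu)\le W(\nu_a)+W(\nu_b)+\int u(v-c)\,d\nu_0.$$

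The second operation shows that the index constraints within a concave piece need to hold only on average.

**Definition 2 (Plan).** A *plan* assigns to $v\sim F$, possibly at random, a label $\ell\in\{0,\dots,k\}$ and, if $\ell\ge1$, a target $t\in J_\ell$. Its *nominal payoff* and *budgets* are
$$P\triangleq\mathbb E\Big[\mathbf 1_{\ell=0}\,u(v-c)+\sum_{j=1}^k\mathbf 1_{\ell=j}\,p_j(v,t)\Big],\qquad B_j\triangleq\mathbb E\big[\mathbf 1_{\ell=j}\,q(v,t)\big].$$
The plan is *solvent* if all $B_j\ge0$. Its *scheme* reveals $v$ when $\ell=0$, and otherwise announces only $\ell$.

Targets are never announced, and they need not be the indices of any posteriors.

**Lemma 3 (Merging).** *The scheme of a solvent plan earns at least $P$.*

The function $\Phi$ is the Lagrangian dual function for maximizing $P$ over solvent plans. Merging therefore gives $\min\Phi\le\mathsf{OPT}$, and splitting gives the reverse inequality.

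### 3.3 Application: Symmetric Equilibrium with Any Number of Senders

**Competitive information design game.** There are $N\ge2$ senders with independent values, a common prior $F$ and a common cost $c$. They choose schemes simultaneously, and the highest nonnegative amortized value wins. If each rival's amortized value has a continuous distribution $K$, a sender faces $u(\kappa)=K(\kappa)^{N-1}$ for $\kappa\ge0$.

For convex $F$, Du et al. show that full revelation is an equilibrium when $c\le\min\operatorname{supp}F$. For larger costs they treat $N=2$.

**Theorem 2 (Equilibrium for $N$ senders).** *Let $F$ be atomless and convex on $[0,1]$, let $c>\min\operatorname{supp}F$, and let $N\ge2$. There are $\theta_1\in(-c,0)$, $\theta_2\in(0,1-c]$ and a symmetric equilibrium with amortized value distribution*
$$K(\kappa)=\begin{cases}F(\theta_1+c)&\text{if }\kappa\in[\theta_1,0],\\ \min\{1,\rho(\kappa-\theta_1)\}^{1/(N-1)}&\text{if }\kappa\in(0,\theta_2],\\ F(\kappa+c)&\text{otherwise},\end{cases}$$
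*where $\rho=F(\theta_1+c)^{N-1}/|\theta_1|$.*

The proof has three steps. We first choose $\theta_1$ and $\theta_2$ so that $K$ is a mean-preserving contraction of the law of $v-c$. We then implement $K$. Finally, we apply Theorem 1 with every multiplier equal to $\rho$.

The difficulty lies in the second step, because an amortized value can never exceed the true value. The next lemma handles this constraint. We write $\mu\preceq\nu$ if $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for every convex $\varphi$.

**Lemma 4 (Coupling with bounded drops).** *Let $\mu\preceq\nu$ be probability measures and let $b,d>0$. Suppose $\mu$ lives on $[0,b]$ with a nonincreasing density, and $\nu$ lives on $[-d,b]$ with a nondecreasing density. Then there are $X\sim\mu$ and $Y\sim\nu$ with $\mathbb E[Y\mid X]=X$ and $Y\ge X-d$ almost surely.*

## 4 Optimal Strategy Approximation

We consider two input models.

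In the *explicit model*, $c$ is rational and the CDFs $F$ and $H$ are piecewise polynomial, with jumps allowed. The input lists all breakpoints and all coefficients as rationals, using $S$ bits in total. Time is measured in bit operations.

In the *oracle model*, $F$ and $H$ are arbitrary. A query to $H$ returns a value $H(t)$ or a quantile $\min\{t:H(t)\ge x\}$. A query to $F$ names an interval $I$, possibly a point, and returns $\int_IdF$ and $\int_Iv\,dF$. Queries, arithmetic operations and comparisons have unit cost. Du et al. use the same quantiles and interval masses. They need first moments only to compute the indices of their output, whereas we use them throughout.

**Theorem 3 (Main theorem).** *Let $\epsilon\in(0,1)$ be rational. There are deterministic algorithms with the following guarantees.*

*(i) In the explicit model, a scheme with payoff at least $(1-\epsilon)\mathsf{OPT}$ is computed in time $\mathrm{poly}(S,\log(1/\epsilon))$.*

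*(ii) In the oracle model, payoff at least $\mathsf{OPT}-\epsilon$ is obtained in time $\mathrm{poly}(1/\epsilon)$ with $O(1/\epsilon)$ queries to $H$. If $\mathsf{OPT}>0$, payoff at least $(1-\epsilon)\mathsf{OPT}$ is obtained in time $\mathrm{poly}(1/\epsilon,\log(2/\mathsf{OPT}))$ with $O(\epsilon^{-1}\log(2/\mathsf{OPT}))$ queries to $H$. No estimate of $\mathsf{OPT}$ is required.*

*(iii) If $F$ has finite support and $H$ is piecewise linear, with jumps allowed, an optimal scheme is computed in strongly polynomial time.*

**Proof Sketch.** We minimize $\Phi$ by the ellipsoid method in the variables $y_j=m_j\sigma_j$. By Theorem 1, these can be confined to the unit cube however steep $u$ is. This is why no Lipschitz constant appears.

Each evaluation of $\Phi$ produces a plan, which may be insolvent. A small linear program mixes these plans into a solvent one, and Lemma 3 turns the mixture into a scheme. The true indices are never rounded, so jumps of $u$ cause no loss.

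In the explicit model there are $O(S)$ pieces, whatever the accuracy. In the oracle model we first replace $u$ by a step function with geometrically spaced levels.

To state the algorithm, write $\beta_j\triangleq B_j/\sigma_j$. A *column* is a plan together with a rational vector $(\hat P,\hat\beta)\le(P,\beta)$. An *$\eta$-pricing routine* takes a rational $y\in[0,1]^k$ and returns a column with
$$\hat P+y\cdot\hat\beta\ge\mathsf{OPT}-\eta.\tag{1}$$
The *$j$-th unit plan* gives label $j$ and target $a_{j-1}$ to all $v\ge a_{j-1}+c$, and label $0$ to the other values. Its vector $\beta$ is the unit vector $e_j$.

> **Algorithm 1: Mixing plans**
>
> **Input:** a curvature partition and an $\eta$-pricing routine, with $\eta\in(0,1)$.
>
> 1. Store full revelation as a column with vector $(0,0)$, and each unit plan with vector $(0,e_j)$.
> 2. Run the ellipsoid method on $[0,1]^k$ down to volume less than $(\eta/(k+1))^k$. At a center outside the cube, cut with a violated facet. At a center $y$ inside it, store the column returned for $y$ and keep $\{x:\hat\beta\cdot x\le\hat\beta\cdot y\}$. If $\hat\beta=0$, go directly to line 3.
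> 3. Over probability vectors $\alpha$ on the stored columns, maximize $V=\sum_i\alpha_i\hat P^i$ subject to $\sum_i\alpha_i\hat\beta^i\ge0$.
>
> **Output:** $V$ and the scheme of the $\alpha$-mixture of the plans.

**Lemma 5 (Mixing plans).** *Algorithm 1 returns $V\ge\mathsf{OPT}-2\eta$ and a scheme that earns at least $V$. The number of pricing calls and the bit length of their arguments are $\mathrm{poly}(k,\log(1/\eta))$. The remaining work is polynomial in $k$, $\log(1/\eta)$ and the length of the returned vectors.*

The query bounds in Theorem 3(ii) cannot be improved.

**Theorem 4 (Lower bound).** *Let $c=1/2$, $0<\epsilon\le1/100$ and $0<\tau\le1/4$. There is a two-point prior and a family of $2$-Lipschitz utilities, each with $\mathsf{OPT}\in[\tau,2\tau]$, on which any randomized algorithm that earns $(1-\epsilon)\mathsf{OPT}$ with probability at least $2/3$ needs $\Omega(\epsilon^{-1}\log(1/\tau))$ queries to $H$. In particular, additive error $\epsilon$ requires $\Omega(1/\epsilon)$ queries as $\epsilon\to0$.*

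This settles the number of queries to $H$. We have not optimized the degrees of the polynomial running times.

## A Proofs in Section 2

*Proof of Lemma 1.* (a) Both sides vanish for $t\ge\theta$. For $t<\theta$, integrate the identity $(\min\{v,\theta\}-t)_+=q(v,t)-q(v,\theta)$.

(b) If $\theta<0$, then $W(\nu)=0$. If $\theta\ge\bar\theta$, then $q(v,\theta)\le0$ on $[0,\bar v]$. The index equation then forces $v=\theta+c$ almost everywhere, and the two sides are equal.

(c) If $U_0=0$, then almost every posterior of any scheme has $u(v-c)=0$ almost surely. A posterior with index $\theta$ gives positive mass to $\{v\ge\theta+c\}$, because $q(v,\theta)<0$ elsewhere. So $u(\theta)=0$, and the posterior earns nothing. ∎

## B Proofs in Section 3

### B.1 Proof of Lemma 2

**Step 1: Constructing the split.** Let $A(\xi)=\int q(v,a)\,d\xi$ and $B(\xi)=\int q(v,b)\,d\xi$, so that $A(\nu)>0>B(\nu)$. Let $\nu^-$, $\nu^\circ$ and $\nu^+$ be the parts of $\nu$ below, in, and above $[a+c,b+c]$. Put $\xi_s=\nu^-+\nu^++s\nu^\circ$.

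If $A(\xi_0)\le0$, choose $s\in[0,1]$ with $A(\xi_s)=0$, and take $(\nu_a,\nu_b,\nu_0)=(\xi_s,0,(1-s)\nu^\circ)$. If $B(\xi_0)\ge0$, choose $s$ with $B(\xi_s)=0$, and take $(0,\xi_s,(1-s)\nu^\circ)$.

Otherwise $A(\xi_0)>0>B(\xi_0)$. Both integrands are negative below $a+c$ and positive above $b+c$. Hence $\nu^-$ and $\nu^+$ are nonzero, and there are $0<r_a<1<r_b$ with
$$A(\nu^-+r_a\nu^+)=0=B(\nu^-+r_b\nu^+).$$
Write $1=wr_a+(1-w)r_b$ with $w\in(0,1)$. Take $\nu_a=w(\nu^-+r_a\nu^+)$, $\nu_b=(1-w)(\nu^-+r_b\nu^+)$ and $\nu_0=\nu^\circ$.

In every case, $\nu_0$ lives on $[a+c,b+c]$.

**Step 2: Comparing payoffs.** Let $K$ be the measure of amortized values when $\nu$ is one signal. Let $K'$ be the measure when $\nu_a$ and $\nu_b$ are separate signals and $\nu_0$ is revealed. By Lemma 1(a), the function $D(t)\triangleq\int(\kappa-t)_+\,d(K'-K)$ equals
$$\Big(\int q\,d\nu_a\Big)_++\Big(\int q\,d\nu_b\Big)_++\int q_+\,d\nu_0-\Big(\int q\,d\nu\Big)_+,\qquad q=q(v,t).$$
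Subadditivity of $x\mapsto x_+$ gives $D\ge0$. All quantities inside the positive parts are nonnegative for $t\le a$ and nonpositive for $t\ge b$. So $D$ vanishes outside $(a,b)$.

The second distributional derivative of $D$ is $K'-K$. Thus $K$ and $K'$ agree off $[a,b]$. Their restrictions to $[a,b]$ have equal mass and mean, and $D\ge0$ gives $K|_{[a,b]}\preceq K'|_{[a,b]}$.

On $[a,b]$, the function $u$ is continuous and convex apart from a possible upward jump at $b$. It is therefore an increasing limit of continuous convex functions. Hence $\int u\,dK\le\int u\,dK'$, as claimed. ∎

### B.2 Proof of Lemma 3

Write $J_j=[a,b]$, where possibly $a=b$. We first show that one target is best for all values at once. If $s$ maximizes $h(x)=u_j(x)-gx$ over $J_j$, then
$$p_j(v,t)+g\,q(v,t)\le p_j(v,s)+g\,q(v,s)\qquad\text{for all }v\text{ and all }t\in J_j.\tag{2}$$
Indeed, the left side equals $g(v-c)+h(\min\{v,t\})$. If $v<a$, this does not depend on $t$. If $a\le v<s$, then $h(\min\{v,t\})\le h(v)$, since the concave function $h$ is nondecreasing on $[a,s]$. If $v\ge s$, then $h(\min\{v,t\})\le h(s)$.

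Now condition on a label $j\ge1$ of positive probability. Since $q(v,b)\le q(v,t)\le q(v,a)$, continuity gives a constant $s\in[a,b]$ with
$$\mathbb E\,q(v,s)=\mathbb E\,q(v,t)\ge0.$$
The true index of message $j$ is therefore at least $s$. As $u\ge u_j$, the conditional payoff is at least $\mathbb E\,p_j(v,s)$.

It remains to show that $\mathbb E\,p_j(v,s)\ge\mathbb E\,p_j(v,t)$. If $s$ is an endpoint, then $q(v,s)-q(v,t)$ has one sign and mean zero. So $\min\{v,s\}=\min\{v,t\}$ almost surely, and equality holds. If $s$ is interior, let $g$ be a supergradient of $u_j$ on $J_j$ at $s$, and take expectations in (2). The $q$ terms cancel. Summing over the labels proves the lemma. ∎

### B.3 Proof of Theorem 1

**Step 1: Weak duality.** Fix $m\ge0$. We claim that $W(\nu)\le\int\lambda_m\,d\nu$ for every finite measure $\nu$ on $[0,\bar v]$. Let $\theta$ be its index.

If $\theta<0$ or $\theta\ge\bar\theta$, use Lemma 1(b). If $\theta\in I_j\cap J_j$, then
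$$W(\nu)=\int\big[p_j(v,\theta)+m_jq(v,\theta)\big]\,d\nu\le\int\lambda_m\,d\nu.$$
These cases cover every concave piece and every breakpoint. In the remaining case, $\theta$ is interior to a convex piece. Apply Lemma 2, use the earlier cases for $\nu_a$ and $\nu_b$, and use $u(v-c)\le\lambda_m(v)$ for $\nu_0$.

Averaging the claim over the posteriors of any scheme gives $\mathsf{OPT}\le\Phi(m)$.

**Step 2: Strong duality.** Plans form a convex, weakly compact set of measures. Each $B_j$ is linear and continuous. The payoff $P$ is linear and upper semicontinuous, because $u$ and the $u_j$ are nondecreasing and right-continuous. So $P$ attains a maximum $P^*$ over the solvent plans.

By (2), the maximum over $t\in J_j$ in $\lambda_m$ is attained at a target that does not depend on $v$. Giving each value its best label is then a measurable rule, and
$$\max_{\text{plans}}\,(P+m\cdot B)=\Phi(m).\tag{3}$$
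The average of the unit plans has all $B_j>0$. Slater's condition thus holds, and Lagrangian duality gives $m\ge0$ with $\Phi(m)=P^*$. By Lemma 3 and Step 1,
$$P^*\le\mathsf{OPT}\le\Phi(m)=P^*.$$
So the scheme of a maximizing plan is optimal, and it has the stated form. Finally, (3) applied to the $j$-th unit plan gives $m_j\sigma_j\le\Phi(m)\le1$ at every minimizer. ∎

### B.4 Proof of Corollary 1

Let $\lambda$ be dual feasible. For a posterior $\nu$ with index in $[0,\bar\theta)$, integrating the dual constraint gives $W(\nu)\le\int\lambda\,d\nu$. Lemma 1(b) gives the same bound for other indices. Thus $\mathsf{OPT}\le\int\lambda\,dF$, and it suffices to find a dual feasible $\lambda$ with $\int\lambda\,dF\le\mathsf{OPT}$.

Apply Theorem 1 to the step function $u^n=\lfloor nu\rfloor/n\le u$, with all pieces declared concave. This gives a function $\lambda^n$ that is dual feasible for $u^n$ and has $\int\lambda^n\,dF\le\mathsf{OPT}$. Its multipliers satisfy $m^n(\theta)\le1/\sigma(\theta)$, since $\sigma$ is nonincreasing.

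By Helly's selection theorem, a subsequence of $\lambda^n$ converges pointwise in $[0,\infty]$ to a nondecreasing $\lambda$. Fatou's lemma gives $\int\lambda\,dF\le\mathsf{OPT}$. For each $\theta$, let $m(\theta)$ be a limit point of $m^n(\theta)$ along this subsequence. Since $u^n\to u$, all the constraints pass to the limit. ∎

### B.5 Proof of Lemma 4

We use two results of Beiglböck and Juillet (2016, Section 4), for finite measures with finite first moments.

- If $\int\varphi\,d\mu'\le\int\varphi\,d\nu'$ for every *nonnegative* convex $\varphi$, then some measure $\xi\le\nu'$ has $\mu'\preceq\xi$.
- If $\mu\preceq\nu$, there is a martingale coupling $(X,Y)$, the mirror image of their left-curtain coupling, with the following property. For every $x$, the measure $\Pr[X\ge x,\,Y\in\cdot\,]$ is the $\preceq$-least element of $\{\xi\le\nu:\mu|_{[x,\infty)}\preceq\xi\}$.

Fix $x\in[0,b)$, and let $\mu_x=\mu|_{[x,b]}$ and $\nu_x=\nu|_{[x-d,b]}$. We check the hypothesis of the first result for this pair. Expand a nonnegative convex function about its minimizer on $[x-d,b]$. This writes it there as a nonnegative mixture of $1$, $(y-t)_+$ and $(t-y)_+$ with $t\in[x-d,b]$, so it suffices to test these functions.

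*The constant function.* Monotonicity of the densities gives
$$\mu[0,x]\ge\frac xb\ge\frac x{b+d}\ge\nu[-d,x-d].$$
So $\mu_x$ has no more mass than $\nu_x$.

*The functions $(y-t)_+$.* Since $t\ge x-d$,
$$\int(y-t)_+\,d\mu_x\le\int(y-t)_+\,d\mu\le\int(y-t)_+\,d\nu=\int(y-t)_+\,d\nu_x.$$

*The functions $(t-y)_+$.* We may assume $t>x$. If $g$ is the nonincreasing density of $\mu$, then
$$\int(t-y)_+\,d\mu_x=(t-x)^2\int_0^1s\,g\big(t-s(t-x)\big)\,ds\le\Big(\frac{t-x}{t}\Big)^2\int(t-y)_+\,d\mu.$$
The same substitution with the nondecreasing density of $\nu$ gives
$$\int(t-y)_+\,d\nu_x\ge\Big(\frac{t-x+d}{t+d}\Big)^2\int(t-y)_+\,d\nu.$$
The second prefactor is at least the first, and $\mu\preceq\nu$. This proves the required inequality.

Hence some $\xi\le\nu_x$ has $\mu_x\preceq\xi$. By the second result, $\Pr[X\ge x,\,Y\in\cdot\,]\preceq\xi$, so this measure also lives on $[x-d,b]$. Thus $\Pr[X\ge x,\,Y<x-d]=0$. A union over rational $x$ gives $Y\ge X-d$ almost surely. ∎

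### B.6 Proof of Theorem 2

Let $Y=v-c$, with CDF $\tilde F(y)=F(y+c)$, and let $z_0=\min\operatorname{supp}F-c<0$. By convexity, $\tilde F$ is strictly increasing on $[z_0,1-c]$.

**Step 1: Identifying $K$.** For $z\in(z_0,0)$ and $y\in[0,1-c]$, define
$$R_z(y)=\min\big\{1,\ \tilde F(z)(1+y/|z|)^{1/(N-1)}\big\},$$
$$\Psi(z)=\max_{b\in[0,1-c]}\int_0^b(R_z-\tilde F)\,dy-\int_z^0\big(\tilde F(y)-\tilde F(z)\big)\,dy.$$
The function $\Psi$ is continuous. As $z\downarrow z_0$, we have $R_z\to0$ and $\Psi(z)\to-\int_{z_0}^0\tilde F<0$. As $z\uparrow0$, we have $R_z(y)\to1$ for $y>0$ and $\Psi(z)\to\int_0^{1-c}(1-\tilde F)>0$. Let $\theta_1$ be a zero of $\Psi$, and let $\theta_2$ be a corresponding maximizer $b$. The maximum is positive, so $\theta_2>0$.

The function $D=R_{\theta_1}-\tilde F$ is concave and is positive somewhere in $(0,\theta_2)$. Also $D(\theta_2)=0$. For $\theta_2<1-c$ this is the first-order condition. For $\theta_2=1-c$, maximality gives $D(\theta_2)\ge0$, while $R_{\theta_1}\le1=\tilde F(1-c)$. By concavity, $D<0$ to the right of $\theta_2$. The cap at $1$ is then inactive there, so
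$$\rho(y-\theta_1)\le\tilde F(y)^{N-1}\qquad\text{for }y\in(\theta_2,1-c].\tag{4}$$

The function $K$ in the theorem equals $R_{\theta_1}$ on $[0,\theta_2]$ and is a continuous CDF. By the choice of $\theta_1$ and $\theta_2$, we have $\int_{\theta_1}^s(K-\tilde F)\le0$ for $s\in[\theta_1,\theta_2]$, with equality at $\theta_2$. Let $\mu$ and $\nu$ be the laws $K$ and $\tilde F$ conditioned on $[\theta_1,\theta_2]$. It follows that $\mu\preceq\nu$.

**Step 2: Implementing $K$.** The function $K$ is concave on $[0,\theta_2]$ and $\tilde F$ is convex. So Lemma 4 applies with $b=\theta_2$ and $d=|\theta_1|<c$.

If $Y\in[\theta_1,\theta_2]$, the sender announces the coupled variable $X$. Otherwise he reveals $v$. In the first case $v=Y+c\ge X$, and hence $\mathbb E[(v-X)_+\mid X]=c$. The index and the amortized value both equal $X$, so this scheme $G$ induces $K$.

**Step 3: Certifying the best response.** Suppose all rivals use $G$. Ties have probability zero because $K$ is continuous. The utility is $\min\{1,\rho(\kappa-\theta_1)\}$ on $[0,\theta_2]$, which is concave. It is $\tilde F^{N-1}$ on $[\theta_2,1-c]$, which is convex. This gives a curvature partition with at most two pieces, and all targets lie in $[0,\theta_2]$.

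Set every $m_j=\rho$. Then
$$p_j(v,t)+\rho\,q(v,t)\le\rho(\min\{v,t\}-\theta_1)+\rho\,q(v,t)=\rho(Y-\theta_1).$$
So $\lambda_m(v)\le\max\{u(Y),\rho(Y-\theta_1)\}$. This maximum equals $\rho(Y-\theta_1)$ for $Y\in[\theta_1,\theta_2]$. It equals $u(Y)$ elsewhere, by (4) and $u\ge0$.

Conditional on $Y\in[\theta_1,\theta_2]$,
$$\mathbb E[\rho(Y-\theta_1)]=\mathbb E[\rho(X-\theta_1)]=\mathbb E[u(X)],$$
because $K$ has no mass in the part of $[0,\theta_2]$ where $\rho(\kappa-\theta_1)>1$. Thus $\Phi(m)\le U(G)$, and $G$ is a best response by Theorem 1. ∎

## C Proofs in Section 4

Every plan has $\beta_j\le1$, since $q(v,t)\le(v-c-a_{j-1})_+$ for $t\in J_j$.

### C.1 Proof of Lemma 5

We use the central-cut ellipsoid method in the following form (Grötschel et al., 1988, Theorem 3.2.1 and its proof). Given $\omega>0$, it proposes $\mathrm{poly}(k,\log(1/\omega))$ rational centers $y$, each of $\mathrm{poly}(k,\log(1/\omega))$ bits. Each center is answered by a nonzero rational vector $d$. At the end, the points $x\in[0,1]^k$ that satisfy all the cuts $d\cdot x\le d\cdot y$ have volume less than $\omega$. The work is polynomial in $k$, $\log(1/\omega)$ and the length of the answers.

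We take $\omega=s^k$ with $s=\eta/(k+1)$. Together with polynomial-time linear programming, this gives the complexity claims.

The program in line 3 is feasible because of the zero column. Its solution defines a solvent plan with $P\ge V$, so the scheme earns at least $V$ by Lemma 3. If a call returned $\hat\beta=0$, that column alone is feasible, and (1) gives $V\ge\mathsf{OPT}-\eta$.

Otherwise, let $\hat\Phi(x)=\max_i(\hat P^i+x\cdot\hat\beta^i)$. By linear programming duality, $V=\min_{x\ge0}\hat\Phi(x)$. Let $x^*$ be a minimizer. The unit columns give $x_j^*\le V\le1$, so $x^*$ lies in the cube.

On the cube, $0\le\hat\Phi\le k+1$. By convexity, $\hat\Phi\le V+\eta$ on the subcube $(1-s)x^*+s[0,1]^k$. This subcube has volume $s^k$, so one of its points $x$ violates a cut. Facet cuts remove no point of the cube, so the cut came from a column returned at some center $y$. For that column,
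$$V+\eta\ge\hat\Phi(x)\ge\hat P+x\cdot\hat\beta>\hat P+y\cdot\hat\beta\ge\mathsf{OPT}-\eta.\qquad∎$$

### C.2 Proof of Theorem 3(i)

The number $U_0$ is a rational of $\mathrm{poly}(S)$ bits, computed by exact integration. If it is zero, every scheme is optimal by Lemma 1(c). Otherwise let $\eta=\epsilon U_0/3$, so that $\log(1/\eta)\le\mathrm{poly}(S)+\log(1/\epsilon)$.

We use the fact that the real roots of a rational polynomial can be isolated in rational intervals of length $\delta$, in time polynomial in its bit length and $\log(1/\delta)$ (Basu et al., 2006, Chapter 10).

**Step 1: Constructing a rational partition.** From the coefficients, compute a bound $\Lambda\ge1$ on the absolute derivatives over $[0,1]$ of all polynomials defining $H$. Consider each non-affine polynomial piece of $u$ in $[0,1-c)$. Enclose the roots of its second derivative in disjoint rational subintervals $[l,r)$ of length at most $\eta/\Lambda$. On each subinterval, replace $u$ by the constant $u(l)$.

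The new utility is nondecreasing and right-continuous, and it lies between $u-\eta$ and $u$. It has a curvature partition with rational breakpoints and $k=O(S)$ pieces, each carrying a single polynomial. The $\sigma_j$ are rationals of polynomial length. In Step 2, $u$ and $\mathsf{OPT}$ refer to this modified instance.

**Step 2: Pricing.** Given $y$, set
$$m_j=y_j/\sigma_j,\qquad M=\Lambda+\max_jm_j,\qquad\delta=\eta/(2M).$$
For a convex piece, let $t_j=a_{j-1}$. For a concave piece, bisect on the sign of $u_j'-m_j$ to find a rational $t_j\in J_j$ within $\delta$ of a maximizer of $u_j(t)-m_jt$. Define
$$g_0(v)=u(v-c),\qquad g_j(v)=p_j(v,t_j)+m_jq(v,t_j).\tag{5}$$
The map $t\mapsto p_j(v,t)+m_jq(v,t)$ is $M$-Lipschitz on $J_j$. By (2), $\max_{j\ge0}g_j\ge\lambda_m-M\delta$.

Cut $[0,1]$ at the breakpoints of $F$ and of the $g_j$. On each open cell, every $g_j$ is a polynomial with $|g_j'|\le M$. Within the cell, enclose the roots of each nonzero difference $g_i-g_j$ in rational intervals of length at most $\delta$, and cut at their endpoints too.

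Give each cut point, including $0$ and $1$, a label that maximizes $g_j$ there. Give each resulting open interval a label that maximizes $g_j$ at its midpoint. Use target $t_j$ with label $j$.

If an interval contains none of the roots, its label is best throughout. Otherwise it has length at most $\delta$, and its label is within $M\delta$ of the best throughout. Therefore
$$P+y\cdot\beta=P+m\cdot B\ge\Phi(m)-2M\delta\ge\mathsf{OPT}-\eta.$$
The numbers $P$ and $B_j$ are sums of atom contributions and integrals of rational polynomials over rational intervals. We compute them exactly and return $(\hat P,\hat\beta)=(P,\beta)$. There are polynomially many intervals, and all numbers, including $M$ and $\delta$, have polynomial length.

**Step 3: Combining the bounds.** Algorithm 1 loses at most $2\eta$ on the modified instance, whose optimum is within $\eta$ of the original one. Restoring the original utility cannot lower the payoff. The output therefore earns at least
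$$\mathsf{OPT}-3\eta=\mathsf{OPT}-\epsilon U_0\ge(1-\epsilon)\mathsf{OPT}.$$
It is described by rational signaling probabilities that are constant on polynomially many intervals. ∎

### C.3 Proof of Theorem 3(ii)

Let $\gamma=\epsilon/4$, and fix a rational scale $\tau\in(0,1]$.

**Step 1: Rounding the utility.** Let $x_i=\tau((1+\gamma)^i-1)$ for $i\ge0$. Query the quantiles of $H$ at all $x_i\in(0,1]$. There are $O(\epsilon^{-1}\log(2/\tau))$ of them. They determine the right-continuous step function $\hat u(t)=\max\{x_i:x_i\le u(t)\}$. Since $x_{i+1}=(1+\gamma)x_i+\gamma\tau$,
$$\hat u\le u\le(1+\gamma)\hat u+\gamma\tau.\tag{6}$$
Declare all pieces of $\hat u$ convex, and obtain each $\sigma_j$ with one query to $F$. Let $\widehat{\mathsf{OPT}}$ be the optimum for $\hat u$, and set $\eta=\gamma\tau/2$.

**Step 2: Pricing.** Given $y$, let $y_j'=y_j+\eta/(2k)$ and $m_j=y_j'/\sigma_j$. The functions (5), formed with $\hat u$ and $t_j=a_{j-1}$, are piecewise affine with $O(k)$ breakpoints. Comparing them gives an exactly best label for every $v$, constant on $\mathrm{poly}(k)$ intervals and points. We then obtain $P$ and $\beta$ from $\mathrm{poly}(k)$ queries to $F$. Since $\beta_j\le1$,
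$$P+y\cdot\beta\ge P+y'\cdot\beta-\eta/2=\Phi(m)-\eta/2\ge\widehat{\mathsf{OPT}}-\eta/2.$$

Wherever label $j$ is chosen we have $g_j\ge g_0\ge0$, and so $m_jq(v,t_j)\ge-1$. Hence $y_j'\beta_j\ge-1$, which gives $\beta_j\in[-2k/\eta,1]$. Binary search can therefore round $P$ and each $\beta_j$ down to a multiple of $\eta/(2k+2)$ in $O(\log(k/\eta))$ steps. This loses at most $\eta/2$ more. The result is a column of short bit length that satisfies (1) for $\hat u$.

**Step 3: Choosing the scale.** By Lemma 5, we obtain $V\ge\widehat{\mathsf{OPT}}-\gamma\tau$ and a scheme that earns at least $V$, in time $\mathrm{poly}(1/\epsilon,\log(2/\tau))$. By (6),
$$\mathsf{OPT}\le(1+\gamma)\widehat{\mathsf{OPT}}+\gamma\tau\le(1+\gamma)V+3\gamma\tau.\tag{7}$$
Taking $\tau=1$ gives $\mathsf{OPT}\le V+\epsilon$, which is the additive guarantee.

For the multiplicative guarantee, start at $\tau=1/2$ and square $\tau$ until $V\ge\tau$. At that point, (7) gives $\mathsf{OPT}\le(1+\epsilon)V$. In any round with $V<\tau$, it gives $\mathsf{OPT}<2\tau$. So the process stops with $\tau\ge(\mathsf{OPT}/2)^2$. Since $\log(1/\tau)$ doubles in each round, the total number of queries to $H$ is $O(\epsilon^{-1}\log(2/\mathsf{OPT}))$, and the time bound follows as well. ∎

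### C.4 Proof of Theorem 3(iii)

Let $F$ put mass $f_i$ on $v_i$, and declare all pieces convex. A solvent plan is then a nonnegative matrix $(x_{ij})$ with
$$\sum_{j=0}^kx_{ij}=f_i\quad\text{for all }i,\qquad\sum_iq(v_i,a_{j-1})\,x_{ij}\ge0\quad\text{for all }j\ge1.$$
The objective $P$ is linear. By the proof of Theorem 1, the scheme of a maximizer is optimal. After adding slack variables, each column of the constraint matrix has at most two nonzero entries. Dadush et al. (2024) solve every such linear program in strongly polynomial time. ∎

### C.5 Proof of Theorem 4

**Step 1: The instances.** Let $v=1$ with probability $2\tau$, and $v=1/2$ otherwise. Every index lies in $[0,1/2]$, so $v\ge\theta$ always. Hence $\kappa=\theta=\mathbb E[v-c\mid\theta]$, and every scheme has $\mathbb E[\kappa]=\tau$.

Let $\gamma=5\epsilon$ and $t_i=\tau(1+2\gamma)^i$. Let $n$ be the largest integer with $t_n\le1/2$. Then $n\ge6$ and $n=\Omega(\epsilon^{-1}\log(1/\tau))$. For $0\le i<n$, put $T_i=(t_i,t_{i+1}]$ and define
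$$H_i(t)=\begin{cases}\min\{2t-t_i,\ t_{i+1}\}&\text{if }t\in T_i,\\ t&\text{if }t\in[0,1]\setminus T_i.\end{cases}$$
Each $H_i$ is a $2$-Lipschitz CDF. With $g=\gamma/(1+\gamma)$, we have $H_i(t)\le(1+g)t$, with equality at the midpoint of $T_i$. This midpoint lies in $[\tau,1/2]$, so some scheme has $\kappa$ supported on it and on $0$. Thus $\mathsf{OPT}=(1+g)\tau$.

**Step 2: A scheme is good for at most one instance.** Given a scheme, let $w_i=\mathbb E[\kappa\,\mathbf 1_{\kappa\in T_i}]/\tau$, so that $\sum_iw_i\le1$. Its payoff under $H_i$ is at most $(1+gw_i)\tau$. If $w_i\le1/2$, its relative loss is at least
$$\frac{g}{2(1+g)}=\frac{\gamma}{2(1+2\gamma)}>\epsilon.$$
So the scheme is $(1-\epsilon)$-optimal for at most one $i$.

**Step 3: Counting queries.** A value or quantile query with argument outside $T_i$ has the same answer under $H_i$ as under the uniform distribution. Fix the random bits of an algorithm that makes at most $Q$ queries, and answer its first $Q$ queries according to the uniform distribution. These queries meet at most $Q$ of the sets $T_i$. On all other instances the algorithm follows this same run and outputs the same scheme.

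It therefore succeeds on at most $Q+1$ instances. Averaging over the random bits and a uniform $i$ gives $(Q+1)/n\ge2/3$, so $Q=\Omega(n)$. Finally, when $\tau=1/4$, additive error $\epsilon/4$ implies relative error at most $\epsilon$. This gives the additive bound. ∎
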